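\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Energy identities for Yang-Mills $\alpha$-connections in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the energy identity of Hong and Schabrun for Yang-Mills $\alpha$-connections from dimension four to every dimension $n\ge4$. As $\alpha\to1$, the density of the lost $\alpha$-energy is almost everywhere a finite sum of energies of Yang-Mills connections on $S^4$, each weighted according to its scale. The weights disappear under an entropy condition. For $n=4$ we show that this condition always holds, by bounding the curvature by a power of $(\alpha-1)^{-1}$. For each $n\ge5$ we show that every weight in $[1,\infty)$ occurs.
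\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed Riemannian manifold of dimension $n\ge4$, and $E\to M$ is a vector bundle with compact structure group $G$. For a connection $A$ with curvature $F_A$ and for $\alpha\ge1$, put
\[
YM(A)=\int_M|F_A|^2\,dV,\qquad YM_\alpha(A)=\int_M(1+|F_A|^2)^\alpha\,dV .
\]
By a \emph{Yang-Mills $\alpha$-connection} we mean a smooth critical point of $YM_\alpha$, that is, a smooth solution of
\begin{equation}\label{EL}
D_A^*\big((1+|F_A|^2)^{\alpha-1}F_A\big)=0 .
\end{equation}
The case $\alpha=1$ is the Yang-Mills equation.

The model for $YM_\alpha$ is the $\alpha$-energy of Sacks and Uhlenbeck \cite{SU} for maps from surfaces. For such maps the energy identity can fail as $\alpha\to1$ \cite{LW2}. Lamm \cite{La} proved it under an entropy condition of Struwe's type. Li and Wang \cite{LW1} found an unconditional identity for the $\alpha$-energy, in which each bubble is counted with a weight.

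Hong, Tian and Yin \cite{HTY} introduced $YM_\alpha$ on four-manifolds. Hong and Schabrun \cite[Theorem 2]{HS} proved that, if $n=4$ and $\alpha_i\to1$, every sequence of Yang-Mills $\alpha_i$-connections with bounded $YM(A_i)$ has a subsequence satisfying
\begin{equation}\label{HS}
\lim_{i\to\infty}YM(A_i)=YM(A_\infty)+\sum_{j=1}^lYM(B_j).
\end{equation}
Here $A_\infty$ is the weak limit and the $B_j$ are Yang-Mills connections on $S^4$. Still in dimension four, Gauvrit, Laurain and Rivi\`ere \cite{GLR} obtained $L^{2,1}$ and pointwise estimates on the necks, and applied them to the Morse index.

For $n\ge5$ the energy concentrates on sets of dimension $n-4$, and the results known to us concern $\alpha=1$ only. Tian \cite{Ti} proved that the concentration set is rectifiable. Rivi\`ere \cite{Ri} identified the density of the lost energy as a sum of bubble energies, assuming an $L^1$ bound on $\nabla^2F$. Naber and Valtorta \cite{NV} removed that assumption.

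We treat $\alpha$-connections in all dimensions. Let $x\in M$, let $\Pi\subset T_xM$ be an $(n-4)$-plane, and use normal coordinates at $x$. A \emph{bubble} at $x$ is a non-flat Yang-Mills connection $B$ on $S^4=\Pi^\perp\cup\{\infty\}$, together with centres $p_i\to x$ and scales $\lambda_i\to0$ along a subsequence. We require that the pull-backs of $A_i$ by $\xi\mapsto p_i+\lambda_i\xi$ converge, up to gauge, to the pull-back of $B$ in $C^1_{loc}(\Pi\times(\Pi^\perp\setminus S))$, where $S$ is finite. After passing to a further subsequence, the bubble has a \emph{weight}
\[
\mu(B)=\lim_{i\to\infty}\lambda_i^{-4(\alpha_i-1)}\ge1 .
\]
A \emph{bubble family} is a finite set of bubbles along one subsequence, any two of which satisfy $p_i-p_i'\in\Pi^\perp$ and are separated:
\begin{equation}\label{sep}
\frac{\lambda_i}{\lambda_i'}+\frac{\lambda_i'}{\lambda_i}+\frac{|p_i-p_i'|}{\lambda_i+\lambda_i'}\to\infty .
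\end{equation}

\begin{theorem}\label{T1}
Let $n\ge4$, $\alpha_i\ge1$ and $\alpha_i\to1$. Let $A_i$ be Yang-Mills $\alpha_i$-connections on $E$ with $YM_{\alpha_i}(A_i)$ bounded. Then a subsequence converges smoothly, up to gauge, to a Yang-Mills connection $A_\infty$ away from a closed $(n-4)$-rectifiable set $\Sigma$, and
\begin{equation}\label{measures}
\begin{aligned}
(1+|F_{A_i}|^2)^{\alpha_i}dV&\rightharpoonup(1+|F_{A_\infty}|^2)\,dV+\Theta\,\cH^{n-4}|_\Sigma,\\
|F_{A_i}|^2dV&\rightharpoonup|F_{A_\infty}|^2\,dV+\theta\,\cH^{n-4}|_\Sigma .
\end{aligned}
\end{equation}
At $\cH^{n-4}$-almost every $x\in\Sigma$ there are bubble families $\cB^-$ and $\cB^+$, with $\Pi=T_x\Sigma$, such that
\begin{gather}
\Theta(x)=\sum_{B\in\cB^-}\mu(B)\,YM(B)=\sum_{B\in\cB^+}\mu(B)\,YM(B),\label{weighted}\\
\sum_{B\in\cB^-}YM(B)\le\theta(x)\le\sum_{B\in\cB^+}YM(B).\label{between}
\end{gather}
\end{theorem}

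If all these bubbles have the same weight, then both inequalities in \eqref{between} are equalities. In particular, we obtain the exact analogue of \eqref{HS}, for both functionals, under the entropy condition.

\begin{theorem}\label{T2}
Let $n\ge4$, $\alpha_i\ge1$ and $\alpha_i\to1$. Let $A_i$ be Yang-Mills $\alpha_i$-connections with $YM(A_i)$ bounded and
\begin{equation}\label{entropy}
(\alpha_i-1)\int_M(1+|F_{A_i}|^2)^{\alpha_i}\log(1+|F_{A_i}|^2)\,dV\to0 .
\end{equation}
Then Theorem \ref{T1} applies, and at almost every $x\in\Sigma$ there is a bubble family $\cB_x$ with $\theta(x)=\Theta(x)=\sum_{B\in\cB_x}YM(B)$. Thus, along the subsequence,
\[
\lim YM(A_i)=\lim YM_{\alpha_i}(A_i)-\Vol(M)=YM(A_\infty)+\int_\Sigma\sum_{B\in\cB_x}YM(B)\,d\cH^{n-4}(x).
\]
\end{theorem}

Taking $\alpha_i=1$ gives a short proof of the identity of \cite{NV} for smooth connections.

A remark in \cite[Section 2]{HS} anticipates that, for $n=4$, \eqref{entropy} holds along some sequence of critical points. In fact it holds along every sequence of bounded energy. Let $e_G$ be the infimum of the energies of non-flat Yang-Mills $G$-connections on $S^4$. It is positive by the gap theorem \cite{Mi}.

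\begin{theorem}\label{T3}
Let $n=4$, $K>0$ and $N=\lfloor K/e_G\rfloor$. There are $\alpha_0>1$ and $C$ such that every Yang-Mills $\alpha$-connection on $E$ with $1<\alpha\le\alpha_0$ and $YM(A)\le K$ satisfies
\[
\sup_M|F_A|\le C(\alpha-1)^{-N}.
\]
In particular, the left side of \eqref{entropy} is $O\big((\alpha_i-1)|\log(\alpha_i-1)|\big)$ whenever $\alpha_i>1$ and $YM(A_i)$ is bounded.
\end{theorem}

So Theorems \ref{T2} and \ref{T3} contain \eqref{HS} under its original hypotheses, and add the identity for the $\alpha$-energy. In higher dimensions the weights cannot be removed. Let $e_0$ be the energy of the $SU(2)$ instanton of charge one.

\begin{theorem}\label{T4}
Let $n\ge5$, let $M=S^5\times T^{n-5}$ with the standard metric, and let $E$ be the trivial $SU(2)$-bundle. For every $\mu\in[1,\infty)$ there is a sequence as in Theorem \ref{T1} for which $A_\infty$ is flat, $\Sigma$ is the product of a great circle with $T^{n-5}$, and
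\[
\theta\equiv e_0,\qquad\Theta\equiv\mu e_0 .
\]
The family $\cB^-$ consists of one bubble, of weight $\mu$. If $1<\mu<2$, then $\Theta$ is not a sum of energies of $SU(2)$ Yang-Mills connections on $S^4$.

There are also Yang-Mills $\alpha_i$-connections on $E$, with $\alpha_i\to1$, for which $YM(A_i)$ is bounded and $YM_{\alpha_i}(A_i)\to\infty$.
\end{theorem}

Hence the weighted identity for the $\alpha$-energy holds in every dimension, and the unweighted one holds in general exactly when $n=4$. One question about the Yang-Mills energy is left open. For $n\ge5$ we do not decide whether $\theta$ must be a sum of bubble energies when different weights occur at one point, or when the $\alpha$-energies are unbounded.

The proof of Theorem \ref{T1} follows the slicing scheme of Lin and Rivi\`ere \cite{LR,Ri}. In place of the Hessian bound we use a $W^{1,2}$ bound for $(1+|F|^2)^{(2\alpha-1)/4}$, which comes from integrating the Bochner formula with a refined Kato inequality. Hardy's inequality on a four-dimensional slice then controls all necks at once, and no gauge is needed on them. Refined Kato inequalities are a known source of decay estimates: see R\aa de \cite{Ra}, Vieira \cite{Vi} and the references there, and \cite{GLR} for $\alpha$-connections with $n=4$.

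Theorem \ref{T3} combines a neck estimate of the type found in \cite{Ra,GLR} with the Pohozaev identity at the middle of the neck, where Yin \cite{Yi} used that identity for $\alpha=1$. The examples exploit the fact, familiar in physics \cite{Af}, that a large Higgs field makes an instanton shrink.

Section 2 contains the local estimates. Theorems \ref{T1}--\ref{T3} are proved in Section 3, and Theorem \ref{T4} in Section 4. The Appendix shows that the examples are smooth.

\section{Preliminaries and the curvature estimate}

We write $m=n-4$, $\e=\alpha-1$, $F=F_A$ and $w=(1+|F|^2)^{1/2}$, where $|F|^2=\sum_{a<b}|F_{ab}|^2$ in an orthonormal frame. The number $\e\ge0$ is always small. Fix a small radius $r_0\le1$ below the injectivity radius.

To \emph{rescale by} $r\le1$ is to replace $g$ by $r^{-2}g$ and $w$ by $r^2w$. Afterwards $w=(\kappa^2+|F|^2)^{1/2}$ with $\kappa=r^2$, and the Riemann tensor still satisfies $|Rm|\le Cw$. The measure $w^{2\alpha}dV$ is multiplied by $r^{4\alpha-n}$. Equation \eqref{EL} keeps the form $D_A^*(w^{2\e}F)=0$, or
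\begin{equation}\label{EL2}
D_A^*F=2\e\,w^{-1}\,\nabla w\rfloor F .
\end{equation}
The tensor $P_{ab}=w^{-2}\sum_c\langle F_{ac},F_{bc}\rangle$ satisfies $0\le P\le g$ and $\tr P=2|F|^2/w^2\le2$. Put $Lu=\dv(\nabla u+2\e P\nabla u)$.

\begin{lemma}\label{bochner}
A Yang-Mills $\alpha$-connection, possibly rescaled, satisfies
\begin{equation}\label{boch}
Lw\ge\Big(\frac1{n-2}-C\e\Big)\frac{|\nabla w|^2}{w}-Cw^2 .
\end{equation}
Consequently, for $\frac12\le q\le1$ and every Lipschitz function $\phi$,
\begin{equation}\label{W12}
\int\phi^2|\nabla w^q|^2\,dV\le C\int\big(\phi^2w^{2q+1}+|\nabla\phi|^2w^{2q}\big)\,dV .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EL2} we have $|D_A^*F|\le2\e|\nabla w|$ and
\[
\langle D_AD_A^*F,F\rangle=|D_A^*F|^2+\dv(2\e\,wP\nabla w).
\]
The Weitzenb\"ock formula and the Bianchi identity therefore give
\begin{equation}\label{weitz}
wLw+(1+2\e)|\nabla w|^2\ge\dv\big(w\nabla w+2\e wP\nabla w\big)\ge|\nabla F|^2-4\e^2|\nabla w|^2-Cw^3 .
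\end{equation}
At a given point choose the frame so that $\nabla w$ is parallel to $e_1$. Then $|\nabla w|\le|\nabla_1F|$. For $b,c>1$,
\[
\nabla_1F_{1b}=-(D_A^*F)_b-\sum_{a\ne1,b}\nabla_aF_{ab},\qquad
\nabla_1F_{bc}=\nabla_bF_{1c}-\nabla_cF_{1b}\quad(b<c).
\]
Apart from $D_A^*F$, each right side involves at most $n-2$ components of $\nabla F$, and no component is used twice. Hence
\[
(1-2\e)|\nabla w|\le\Big((n-2)\sum_{a>1}|\nabla_aF|^2\Big)^{1/2},\qquad
|\nabla F|^2\ge\Big(1+\frac{(1-2\e)^2}{n-2}\Big)|\nabla w|^2 .
\]
Inserting this in \eqref{weitz} proves \eqref{boch}.

Multiply \eqref{boch} by $\phi^2w^{2q-1}$ and integrate by parts. The term in which the derivative falls on $w^{2q-1}$ has a favourable sign, so
\[
\int\phi^2w^{2q-2}|\nabla w|^2\le C\int|\phi||\nabla\phi|w^{2q-1}|\nabla w|+C\int\phi^2w^{2q+1}.
\]
Young's inequality gives \eqref{W12}.
\end{proof}

Since $Lw\ge-Cw^2$, Moser's estimate for subsolutions shows that
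\begin{equation}\label{moser}
r^2w\le1\text{ on }B_r(x)\quad\Longrightarrow\quad\sup_{B_{r/2}(x)}w\le Cr^{-n}\int_{B_r(x)}w\,dV .
\end{equation}

The stress tensor is $T=w^{2\alpha}(g-2\alpha P)$. The equation and the Bianchi identity give
\[
2\alpha\sum_{a,c}\nabla_a\big(w^{2\e}\langle F_{ac},F_{bc}\rangle\big)=\alpha w^{2\e}\sum_{a,c}\langle F_{ac},\nabla_bF_{ac}\rangle=\nabla_bw^{2\alpha},
\]
so $\dv T=0$. Pair this with the radial field $r\partial_r$ on a ball of radius $r\le r_0$ in the original metric. Writing $|\xi|$ for the distance to the centre, we get
\begin{equation}\label{poh}
r\int_{\partial B_r}T(\partial_r,\partial_r)=\int_{B_r}\Big(\big(n-4\alpha+O(|\xi|^2)\big)w^{2\alpha}+4\alpha w^{2\e}\Big)dV .
\end{equation}
The quantity $\cE(x,r)=r^{4\alpha-n}\int_{B_r(x)}w^{2\alpha}dV$ is invariant under rescaling. The next lemma is standard for $\alpha=1$; see \cite{Ti}.

\begin{lemma}\label{reg}
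The function $e^{Cr^2}\cE(x,r)$ is nondecreasing on $(0,r_0]$. There is $\eta_0>0$ such that, if $4r\le r_0$ and $\cE(x,4r)\le\eta_0$, then $r^2w\le1$ on $B_r(x)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{poh} and $T(\partial_r,\partial_r)\le w^{2\alpha}$. For the second, let $p$ maximize $(2r-d(x,\cdot))^2w$ on $\overline B_{2r}(x)$, and suppose that the maximum exceeds $1$. Put $\rho=\frac12w(p)^{-1/2}$. Then $2\rho<2r-d(x,p)$, so $w\le4w(p)=\rho^{-2}$ on $B_\rho(p)$. By \eqref{moser}, H\"older's inequality and monotonicity,
\[
C^{-1}\le\cE(p,\rho)\le C\cE(p,2r)\le C'\cE(x,4r).
\]
This is impossible if $\eta_0$ is small.
\end{proof}

In a trivialization with $d^*A=0$, equation \eqref{EL2} reads
\begin{equation}\label{coulomb}
\nabla^*\nabla A-\e\,Q\#\nabla^2A=O\big(|A||\nabla A|+|A|^3+|A|\big).
\end{equation}
Here $\nabla$ is the Levi-Civita derivative, and $Q=w^{-2}F\#F$ is bounded by a constant independent of $A$.

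\begin{lemma}\label{compact}
Consider Yang-Mills $\alpha_i$-connections, possibly rescaled, with $\alpha_i\to1$. Suppose that on some open set the metrics converge smoothly and the $w_i$ are locally uniformly bounded. Then a subsequence converges there in $C^1_{loc}$, up to gauge, to a smooth Yang-Mills connection. If there is no rescaling, the convergence is smooth.
\end{lemma}

\begin{proof}
On small balls, Uhlenbeck's theorem \cite{U2} provides gauges with $d^*A_i=0$ in which $A_i$ is bounded in $W^{1,2n}$. In the interior $L^{2n}$ estimate for \eqref{coulomb}, the term containing $\e_i$ can be absorbed. So $A_i$ is bounded in $W^{2,2n}\subset C^{1,1/2}$ on smaller balls, and every limit solves the Yang-Mills equation in Coulomb gauge. If $\kappa=1$, the coefficients of \eqref{coulomb} are smooth functions of $(A,\nabla A)$, and Schauder estimates bound all derivatives. The local gauges are patched as in \cite[Section 4.4.2]{DK}.
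\end{proof}

\section{Energy identity}

Let $A_i$ be as in Theorem \ref{T1}. By Lemma \ref{reg},
\begin{equation}\label{morrey}
\cE_i(x,r)\le C\qquad(x\in M,\ r\le r_0).
\end{equation}
Pass to a subsequence so that $w_i^{2\alpha_i}dV\rightharpoonup\nu$ and $|F_i|^2dV$ converges weakly. Then $e^{Cr^2}r^{-m}\nu(B_r(x))$ is nondecreasing. So the density $\Theta(x)=\lim_{r\to0}\nu(B_r(x))/(\omega_mr^m)$ exists and is bounded, where $\omega_m$ is the volume of the unit $m$-ball.

If $\omega_m\Theta(x)<\eta_0$, then the $w_i$ are bounded near $x$, and $\Theta$ vanishes near $x$. Hence $\Sigma=\{\Theta>0\}$ is closed, and $\nu|_\Sigma$ is comparable to $\cH^m|_\Sigma$. Lemma \ref{compact} gives the limit $A_\infty$ on $M\setminus\Sigma$.

The finite measure $\nu|_{M\setminus\Sigma}$ has zero $m$-density at $\cH^m$-almost every point of $\Sigma$. Preiss's theorem \cite{Pr} states that a Radon measure whose $m$-density exists and is positive and finite almost everywhere is $m$-rectifiable. Applying it to $\nu|_\Sigma$, we see that $\Sigma$ is rectifiable and that \eqref{measures} holds with $0\le\theta\le\Theta$.

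At almost every $x\in\Sigma$, the two limit measures in \eqref{measures} therefore blow up to $\Theta(x)\cH^m|_\Pi$ and $\theta(x)\cH^m|_\Pi$, where $\Pi=T_x\Sigma$. Fix such a point, and abbreviate the two densities to $\Theta$ and $\theta$.

\subsection{The choice of slices}

Rescale $A_i$ about $x$ by $s_i$, and use normal coordinates $(y,z)\in\Pi\times\Pi^\perp=\R^m\times\R^4$. We keep the notation $A_i,F_i,w_i$. If $s_i\to0$ slowly enough, then $s_i^{\e_i}\to1$ and
\begin{equation}\label{flat}
w_i^{2\alpha_i}\,dy\,dz\rightharpoonup\Theta\,\cH^m|_\Pi,\qquad|F_i|^2\,dy\,dz\rightharpoonup\theta\,\cH^m|_\Pi .
\end{equation}
The metrics converge smoothly to the Euclidean one. By Lemma \ref{reg} and \eqref{moser}, $w_i\to0$ locally uniformly off $\Pi$. Since $w_i\ge s_i^2$, we also have
\begin{equation}\label{compare}
|F_i|^2\le s_i^{-4\e_i}w_i^{2\alpha_i}\le2w_i^{2\alpha_i}
\end{equation}
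for large $i$. Define
\begin{gather*}
h_i=w_i^{2\e_i}\sum_{k=1}^m|\partial_{y_k}\rfloor F_i|^2,\qquad U_i=w_i^{1/2+\e_i},\qquad f_i(y)=\int_{B_1^4}w_i^{2\alpha_i}\,dz,\\
e_i(y)=\int_{B_1^4}|F_i|^2\,dz,\qquad J_i(y)=\int_{B_1^4}\big(|\nabla U_i|^2+U_i^2\big)\,dz .
\end{gather*}
When $m=0$, the space $\R^m$ is a point and $h_i=0$.

\begin{lemma}\label{constancy}
We have $h_i\to0$ in $L^1_{loc}(\R^n)$ and $f_i\to\Theta$ in $L^1_{loc}(\R^m)$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Pair $\dv T_i=0$ with the field $\phi\sum_az_a\partial_{z_a}$, where $0\le\phi\in C_c^\infty(\R^n)$. By \eqref{flat}, $\int|z||\nabla\phi|w_i^{2\alpha_i}\to0$. Hence $\int\phi\sum_aT_i(\partial_{z_a},\partial_{z_a})\to0$. Since $\tr P\le2$,
\[
\sum_{a=1}^4T_i(\partial_{z_a},\partial_{z_a})\ge2h_i-o(1)\,w_i^{2\alpha_i}.
\]
This proves the first claim.

Next, $T_i(\partial_{y_k},\cdot)=w_i^{2\alpha_i}(dy_k+o(1))+O(w_i^{\alpha_i}h_i^{1/2})$. So the $y_k$-component of $\dv T_i=0$ has the Euclidean form
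\begin{equation}\label{invariance}
\partial_{y_k}w_i^{2\alpha_i}=\dv X_{i,k}+Y_{i,k},\qquad X_{i,k},\,Y_{i,k}\to0\ \text{ in }L^1_{loc}.
\end{equation}
The second claim is now a case of Allard's strong constancy lemma \cite{Al}, whose proof we include.

Let $\zeta\in C_c^\infty(B_1^4)$ equal $1$ near $0$, let $\chi\in C_c^\infty(\R^m)$, and put $u_i=\chi\,(\int\zeta w_i^{2\alpha_i}dz-\Theta)$. By \eqref{flat} and \eqref{invariance}, $\partial_ku_i=\dv X'_{i,k}+Y'_{i,k}$, with all supports in a fixed compact set. Here $X'_{i,k}\to0$ in $L^1$, while $Y'_{i,k}$ is bounded in $L^1$ and tends to zero weakly as a measure. If $\Gamma$ is the fundamental solution of the Laplacian on $\R^m$, then
\[
u_i=\sum_k\partial_k\Gamma*\dv X'_{i,k}+\sum_k\partial_k\Gamma*Y'_{i,k}.
\]
The first sum tends to zero in measure, by the weak $(1,1)$ inequality for singular integrals. The second tends to zero in $L^1_{loc}$, because convolution with a locally integrable kernel is compact on such measures. So $f_i\to\Theta$ locally in measure. As $f_i\ge0$, this gives $(\Theta-f_i)_+\to0$ in $L^1_{loc}$. Together with $f_i\rightharpoonup\Theta$, the claim follows.
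\end{proof}

\begin{lemma}\label{slice}
There are numbers $e^-\le\theta\le e^+$ with the following property. For either sign there are a subsequence and points $y_i\in B_1^m$ such that
\begin{enumerate}
\item[(a)] $f_i(y_i)\to\Theta$;
\item[(b)] $\sup_{0<r\le1}r^{-m}\int_{B_r^m(y_i)\times B_1^4}h_i\to0$;
\item[(c)] $J_i(y_i)$ is bounded and $e_i(y_i)\to e^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{constancy} and the maximal inequality, (a) and (b) hold uniformly on sets $G_i\subset B_1^m$ with $|B_1^m\setminus G_i|\to0$. By \eqref{compare}, $e_i\le2f_i$. So the $e_i$ are equi-integrable on $B_1^m$ and uniformly bounded on $G_i$. By \eqref{flat}, their means over $G_i$ tend to $\theta$.

Estimate \eqref{W12} with $q=\frac12+\e_i$ gives $\int_{B_1^m}J_i\le C$. Hence the distributions of $(e_i,J_i)$ under normalized Lebesgue measure on $G_i$ are tight. A subsequence converges to a probability measure on $\R^2$ whose first coordinate has mean $\theta$. Its support contains points $(e^-,J^-)$ and $(e^+,J^+)$ with $e^-\le\theta\le e^+$. Choose $y_i\in G_i$ with $(e_i,J_i)(y_i)\to(e^\pm,J^\pm)$.
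\end{proof}

\subsection{Bubble-neck decomposition}

Fix a sign and the corresponding points $y_i$. All bubbles in this subsection have centres $(y_i,z_i)$ with $z_i\to0$. We record only $z_i$ and the scale.

\begin{lemma}\label{blow}
Let $z_i\to0$ and $r_i\to0$, and rescale $A_i$ about $(y_i,z_i)$ by $r_i$. Along a subsequence there is a finite set $S\subset\R^4$ with the following properties.
\begin{enumerate}
\item[(i)] Away from $\Pi\times S$ the connections converge in $C^1_{loc}$, up to gauge, to the pull-back of a Yang-Mills connection on $S^4$, which may be flat.
\item[(ii)] For each $p\in S$ there is a bubble $(z_i',\lambda_i)$ with $\lambda_i/r_i\to0$ and $(z_i'-z_i)/r_i\to p$.
\end{enumerate}
Moreover, at least one bubble exists.
\end{lemma}

\begin{proof}
By (b), the integral of the rescaled $h_i$ over $B_R$ is at most $r_i^{4\e_i}R^m\,o(1)$. By \eqref{morrey}, the rescaled measures $w_i^{2\alpha_i}dV$ subconverge to a measure $\hat\nu$ with $\hat\nu(B_R)\le CR^m$. So \eqref{invariance} also holds after rescaling. It follows that $\hat\nu=\cH^m|_\Pi\times\bar\nu$ for a finite measure $\bar\nu$ on $\R^4$.

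Let $S$ be the set of atoms of $\bar\nu$. By Lemma \ref{reg}, each atom has mass at least $C^{-1}$, and the rescaled $w_i$ are locally bounded off $\Pi\times S$. Lemma \ref{compact} gives a Yang-Mills limit there, and it satisfies $\partial_{y_k}\rfloor F=0$. Parallel transport along $\Pi$ identifies it with the pull-back of a Yang-Mills connection of finite energy on $\R^4\setminus S$. This extends to $S^4$ by the removable singularity theorem \cite{U1}, which proves (i).

For (ii), consider the positive continuous function
\[
\rho_i(z)=\sup\{\rho\le1:\ \rho^2w_i\le1\text{ on }B^n_\rho(y_i,z)\}.
\]
Put $p_i=z_i+r_ip$. Since $p$ is an atom, $\rho_i(p_i)/r_i\to0$. Start at $z=p_i$. Whenever $B_{3\rho_i(z)}(z)$ contains a point where $\rho_i<\frac12\rho_i(z)$, move to that point. The process stops at some $z_i'$ with
\[
|z_i'-p_i|\le6\rho_i(p_i),\qquad\lambda_i:=\rho_i(z_i')\le\rho_i(p_i),\qquad\rho_i\ge\tfrac12\lambda_i\ \text{ on }B_{3\lambda_i}(z_i').
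\]
Apply (i) to $(z_i',\lambda_i)$. There is no atom in $B_3^4$, so the curvatures converge uniformly on the closed unit ball of $\R^n$. The maximum of the rescaled $w_i$ on this ball is $1$, and $\kappa\to0$. So the limit is not flat.

Finally, $\rho_i(0)\to0$ by \eqref{flat}. The same construction with $p_i=0$ therefore produces a bubble.
\end{proof}

Consider a bubble family $(B_j,z_i^j,\lambda_i^j)$, $1\le j\le l$. After passing to a subsequence, all ratios of scales and all rescaled differences of centres converge or tend to infinity, and $\mu_j=\lim(\lambda_i^j)^{-4\e_i}\in[1,\infty]$ exists. For $R>1$ set
\begin{gather*}
d_i(z)=\min_j\big(|z-z_i^j|+\lambda_i^j\big),\\
\Omega_i^j(R)=\{z:\ |z-z_i^j|\le R\lambda_i^j,\ d_i(z)\ge\lambda_i^j/R\},\qquad
\cN_i(R)=B_1^4\setminus\bigcup_j\Omega_i^j(R).
\end{gather*}
We call $\cN_i(R)$ the neck region. Integrals with respect to $z$ are taken at $y=y_i$.

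\begin{lemma}\label{decomp}
The family can be chosen so that every $\mu_j$ is finite and
\begin{gather}
\lim_{R\to\infty}\lim_{i\to\infty}\int_{\Omega_i^j(R)}w_i^{2\alpha_i}dz=\mu_jYM(B_j),\qquad
\lim_{R\to\infty}\lim_{i\to\infty}\int_{\Omega_i^j(R)}|F_i|^2dz=YM(B_j),\label{body}\\
\lim_{R\to\infty}\limsup_{i\to\infty}\sup_{z\in\cN_i(R)}d_i(z)^2w_i(y_i,z)=0.\label{weakneck}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1.} A maximal family.

On $\Omega_i^j(R)$ we have $\lambda_i^j/R\le d_i\le(R+1)\lambda_i^j$. By \eqref{sep}, these sets are therefore disjoint for large $i$. Again by \eqref{sep},
\[
d_i(z_i^j+\lambda_i^jz)/\lambda_i^j\to\min\{1+|z|,\operatorname{dist}(z,S_j')\}
\]
locally uniformly. Here $S_j'$ is the finite set of limit positions of the bubbles of smaller scale. So the rescaled $\Omega_i^j(R)$ converge to $\{|z|\le R,\ \operatorname{dist}(z,S_j')\ge1/R\}$.

Fatou's lemma and (a) give $\sum_j\mu_jYM(B_j)\le\Theta$. Hence the $\mu_j$ are finite and $l\le\Theta/e_G$. Among all families along all subsequences, choose one with $l$ maximal. By Lemma \ref{blow}, $l\ge1$.

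\smallskip\noindent\textbf{Step 2.} The bubble regions.

By maximality, a bubble given by Lemma \ref{blow}(ii) fails to be separated from some $B_k$. So, in the setting of that lemma,
\begin{equation}\label{star}
p\in S\quad\Longrightarrow\quad\liminf_{i\to\infty}d_i(z_i+r_ip)/r_i=0 .
\end{equation}
Apply this to each $(z_i^j,\lambda_i^j)$, passing to a subsequence. It shows that the corresponding set $S$ lies in $S_j'$. Thus the curvatures converge uniformly on the rescaled $\Omega_i^j(R)$, and a change of variables gives \eqref{body}.

\smallskip\noindent\textbf{Step 3.} The neck region.

Suppose that \eqref{weakneck} fails. Along a subsequence there are then $R_i\to\infty$ and $z_i\in\cN_i(R_i)$ with $d_i(z_i)^2w_i(y_i,z_i)\ge\eta>0$. Since $w_i\to0$ off $\Pi$, we have $z_i\to0$ and $r_i:=d_i(z_i)\to0$.

Apply Lemma \ref{blow} to $(z_i,r_i)$. By \eqref{star}, $0\notin S$. So the limit has nonzero curvature at $0$ and is a bubble. It cannot be separated from every $B_j$. Hence, for some $j$ and infinitely many $i$, we have $|z_i-z_i^j|\le C\lambda_i^j$ and $d_i(z_i)\ge\lambda_i^j/C$. This puts $z_i$ in $\Omega_i^j(R_i)$, a contradiction.
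\end{proof}

\subsection{No energy on the neck region}

\begin{proof}[Proof of Theorem \ref{T1}]
Take the family of Lemma \ref{decomp}. We have $w_i^{2\alpha_i}=w_iU_i^2$. Hardy's inequality on the four-dimensional ball gives
\[
\int_{\cN_i(R)}w_i^{2\alpha_i}dz\le\sup_{\cN_i(R)}(d_i^2w_i)\sum_{j=1}^l\int_{B_1^4}\frac{U_i^2}{|z-z_i^j|^2}\,dz\le Cl\,J_i(y_i)\sup_{\cN_i(R)}(d_i^2w_i).
\]
By (c) and \eqref{weakneck}, this tends to zero as $i\to\infty$ and then $R\to\infty$. By \eqref{compare}, so does $\int_{\cN_i(R)}|F_i|^2dz$. Now (a), (c) and \eqref{body} yield
\[
\Theta=\sum_j\mu_jYM(B_j),\qquad e^\pm=\sum_jYM(B_j).
\]
In the original metric, $B_j$ has scale $s_i\lambda_i^j$. Since $s_i^{\e_i}\to1$, its weight is $\mu_j$. The two choices of sign give the families $\cB^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In the original metric $w\ge1$, so
\[
0\le w^{2\alpha}-w^2\le\e\,w^{2\alpha}\log w^2 .
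\]
By \eqref{entropy}, the $\alpha$-energies are bounded and $\theta=\Theta$ almost everywhere. Theorem \ref{T1} then gives
\[
\Theta=\theta\le\sum_{\cB^+}YM(B)\le\sum_{\cB^+}\mu(B)YM(B)=\Theta .
\]
We take $\cB_x=\cB^+$.
\end{proof}

\subsection{Application to dimension four}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that the bound fails. Then there are $\alpha_i$-connections with $0<\e_i\to0$, $YM(A_i)\le K$ and $\e_i^N\max w_i\to\infty$. We work in the original metric and omit the index $i$. Write $\max w=\lambda^{-2}$, so that $\lambda\to0$, and centre all balls at a maximum point. Put
\[
I(r)=\int_{B_r}w^{2\alpha}dV,\qquad\Phi(r)=r^2\max_{\partial B_r}w\ge r^2,\qquad\Lambda=\lambda^{-4\e}=\max w^{2\e}.
\]

\smallskip\noindent\textbf{Step 1.} The $\alpha$-energy is bounded.

Since $|T(\partial_r,\partial_r)|\le2w^{2\alpha}$, identity \eqref{poh} gives
\begin{equation}\label{poh4}
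4\e I(r)\le2rI'(r)+C\Lambda\int_{B_r}(1+|\xi|^2w^2)\,dV .
\end{equation}
The last integral is at most $Cr^2$, so $(r^{-2\e}I)'\ge-C\Lambda r^{1-2\e}$. We have $I(r_0)\le C\Lambda$, and $I(\lambda)\ge\Lambda/C$ by \eqref{moser}. Integrating from $\lambda$ to $r_0$ gives $\lambda^{-2\e}\le C$. So $\Lambda$ and $YM_\alpha(A)$ are bounded, and \eqref{poh4} implies
\begin{equation}\label{lower}
\e\le C\,\Phi(r)^2+C\int_{B_r}|\xi|^2w^2\,dV\qquad(\lambda\le r\le r_0).
\end{equation}

\smallskip\noindent\textbf{Step 2.} At most $N$ necks separate $\lambda$ from $r_0$.

Call a sequence of radii $r\to0$ with $r\ge\lambda$ \emph{active} if $r=\lambda$ or if $\Phi(r)$ stays away from zero. For $m=0$, the proof of Lemma \ref{blow}(i) and (ii) uses only \eqref{morrey}, so it applies to the rescaling by an active $r$. Either the limit is not flat, or $S$ meets the unit sphere and a bubble forms there. In both cases, along a subsequence,
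\[
\lim_{R\to\infty}\liminf\int_{B_{Rr}\setminus B_{r/R}}|F|^2\,dV\ge e_G .
\]
So there are at most $N$ active sequences whose mutual ratios tend to $0$ or $\infty$.

Choose a largest such collection containing $\lambda$, over all subsequences. Order it as $\lambda=\ell_0\ll\dots\ll\ell_{k-1}$, where $k\le N$, and put $\ell_k=r_0$. By maximality, for each $\eta>0$ there is $R$ such that eventually $\Phi\le\eta$ on each interval $[R\ell_{j-1},\ell_j/R]$. We shall prove that
\begin{equation}\label{ratio}
(\ell_j/\ell_{j-1})^2\le C/\e .
\end{equation}
Multiplying these bounds gives $\lambda^{-2}\le C\e^{-N}$, which is the desired contradiction.

\smallskip\noindent\textbf{Step 3.} Decay on a neck.

Fix a small $\eta$, and define $\rho_1,\rho_2$ by $[e^{-3}\rho_1,e^3\rho_2]=[R\ell_{j-1},\ell_j/R]$. Let $t=\log r$, $t_1=\log\rho_1$, $t_2=\log\rho_2$ and $H(t)=r^{-1}\int_{\partial B_r}w$. On $[t_1-2,t_2+2]$ we have, using \eqref{moser},
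\begin{equation}\label{PhiH}
H(t)\le C\Phi(e^t),\qquad\Phi(e^t)\le C\int_{t-1}^{t+1}H .
\end{equation}
By \eqref{W12}, $v=w^{1/2}$ is bounded in $W^{1,2}(M)$. Hardy's inequality bounds $\int H\,dt=\int v^2r^{-2}dV$. Hence $\int_{t_1-2}^{t_2+2}\Phi(e^t)\,dt\le C$.

Multiply \eqref{boch} by $\phi^2$ and integrate. Since $n=4$, we obtain
\[
\int\big(\phi^2|\nabla v|^2+2\phi v\langle\nabla\phi,\nabla v\rangle\big)\le C\e\int\big(\phi^2|\nabla v|^2+v^2|\nabla\phi|^2\big)+C\int\phi^2w^2 .
\]
Therefore
\[
(1-C\e)\int|\nabla(\phi v)|^2\le\int v^2|\nabla\phi|^2+C\int\phi^2w^2 .
\]
On $B_{r_0}$ the sharp Hardy inequality takes the form $\int|\nabla u|^2\ge\int(1-Cr^2)r^{-2}u^2$ for compactly supported $u$. For $\phi=\phi(t)$ supported in $[t_1-2,t_2+2]$ it follows that
\begin{equation}\label{agmon}
\int(1-\gamma)\phi^2H\,dt\le\int(\phi')^2H\,dt,\qquad\gamma(t):=C\big(\e+\Phi(e^t)\big)\le\tfrac12 .
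\end{equation}

We use a weight of Agmon's type. Given $\tau\in[t_1,t_2]$, let $\psi$ vanish on $[\tau-1,\tau+1]$ and increase away from this interval with $|\psi'|=\sqrt{1-\gamma}\ge1-\gamma$. Take $\phi=\chi e^{-\psi}$, where $\chi$ is a cut-off equal to $1$ on $[t_1-1,t_2+1]$. Outside $[\tau-1,\tau+1]$, the two integrands in \eqref{agmon} agree wherever $\chi=1$. So
\[
\int_{\tau-1}^{\tau+1}H\,dt\le C\big(e^{-2\psi(t_1-1)}+e^{-2\psi(t_2+1)}\big).
\]
With \eqref{PhiH} and the bound on $\int\Phi\,dt$, this gives
\[
\Phi(r)\le C\big((\rho_1/r)^\beta+(r/\rho_2)^\beta\big)\quad\text{on }[\rho_1,\rho_2],\qquad\beta=2-C\e .
\]

\smallskip\noindent\textbf{Step 4.} The length of a neck.

Take $r=\sqrt{\rho_1\rho_2}$. Then $\Phi(r)^2\le C(\rho_1/\rho_2)^\beta$ and
\[
\int_{B_r}|\xi|^2w^2\,dV\le C\rho_1^2+C\int_{\rho_1}^r\rho\,(\rho_1/\rho)^{2\beta}\,d\rho\le C\rho_1^2\le C(\rho_1/\rho_2)^\beta .
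\]
By \eqref{lower}, $(\rho_2/\rho_1)^2\le C\e^{-2/\beta}\le C/\e$. This proves \eqref{ratio}, and with it the curvature bound.

The bound shows that $w^{2\e}\le C$ and $\log w\le C|\log\e|$. These give the last assertion of the theorem.
\end{proof}

\section{Examples with prescribed weight}

Identify $SU(2)$ with the unit quaternions, and normalize $|\qi|=|\qj|=|\qk|=1$. Then $e_0=4\pi^2$. Write the points of $S^5\subset\mathbb C\times\mathbb H$ as $(e^{is}\cos r,\,q\sin r)$, with $0\le r\le\pi/2$ and $|q|=1$. Let $\omega=q^{-1}dq=\sigma_1\qi+\sigma_2\qj+\sigma_3\qk$. On $0<r<\pi/2$ we consider
\begin{equation}\label{ansatz}
A=b(r)\,\sigma_1\qi+a(r)(\sigma_2\qj+\sigma_3\qk)+c(r)\,\qi\,ds .
\end{equation}
From $d\omega=-\omega\wedge\omega$ one computes
\begin{equation}\label{F2}
|F_A|^2=\frac{b'^2+2a'^2}{\sin^2r}+\frac{4(a^2-b)^2+8a^2(b-1)^2}{\sin^4r}+\frac{c'^2}{\cos^2r}+\frac{8a^2c^2}{\sin^2r\cos^2r}.
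\end{equation}
For functions of $r$, the volume element is $4\pi^3\sin^3r\cos r\,dr$.

For an integer $k\ge1$, let $\mathcal C_{\alpha,k}$ be the set of forms \eqref{ansatz} with locally absolutely continuous coefficients, finite $\alpha$-energy, and
\[
a(0)=b(0)=1,\qquad c(\pi/2)=k .
\]
On $\{r<\pi/2\}$ and on $\{r>0\}$, respectively, we use the gauge transforms
\begin{equation}\label{charts}
A^0=q(A-\omega)q^{-1},\qquad A^1=e^{ks\qi}(A-k\qi\,ds)e^{-ks\qi}.
\end{equation}
The transition function $qe^{-ks\qi}$ is homotopic to $q$, since $SU(2)$ is simply connected. As $q$ is defined on all of $\{r>0\}$, the resulting bundle over $S^5$ is trivial. The following is proved in the Appendix.

\begin{proposition}\label{exist}
There is $\alpha_0>1$ such that, for $1<\alpha\le\alpha_0$ and all $k\ge1$, the functional $YM_\alpha$ has a minimizer in $\mathcal C_{\alpha,k}$. Through \eqref{charts} it defines a smooth Yang-Mills $\alpha$-connection on $S^5$.
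\end{proposition}

\begin{proof}[Proof of Theorem \ref{T4}]
Solutions on $S^5$ pull back to solutions on $S^5\times T^{n-5}$, so we may take $n=5$. Let $\e\to0$ along a sequence, and put $k=\lceil\e^{-2}\mu^{1/(4\e)}\rceil$. Then $k^{4\e}\to\mu$. Let $A$ be the minimizer in $\mathcal C_{\alpha,k}$.

\smallskip\noindent\textbf{Step 1.} An upper bound.

Let $u(\rho)$ be smooth, equal to $1$ near $0$ and equal to $0$ for large $\rho$. Put
\[
e(u)=2\pi^2\int_0^\infty\big(3\rho\,u'^2+12\rho^{-1}u^2(1-u)^2\big)\,d\rho .
\]
By truncating the instanton profile $(1+\rho^2)^{-1}$, we can make $e(u)$ arbitrarily close to $e_0$. Compare $A$ with the triple
\[
a=b=u(r/\lambda),\qquad c=k\big(1-u(r/\lambda)\big),\qquad\lambda=\e/k .
\]
Its curvature is supported where $r$ is comparable to $\lambda$. There the last two terms of \eqref{F2} are $O(\e^2\lambda^{-4})$. Since $\lambda^{-4\e}\to\mu$, its $\alpha$-energy tends to $\Vol(S^5)+2\pi\mu\,e(u)$. Hence
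\begin{equation}\label{upper}
\limsup YM_\alpha(A)\le\Vol(S^5)+2\pi\mu e_0 .
\end{equation}

\smallskip\noindent\textbf{Step 2.} A lower bound.

By \eqref{upper}, $YM(A)\le C$. The third term of \eqref{F2} and the Cauchy-Schwarz inequality give $|c(r)-k|\le C/r$. So $c\ge k/2$ for $r\ge C_1/k$. The second and fourth terms then give
\[
\int_{C_1/k}^{1/(\e k)}\big(a^2+(a^2-b)^2\big)\frac{dr}{r}\le C .
\]
The logarithmic length of this interval tends to infinity. It therefore contains a radius $r_*$ with $a(r_*),b(r_*)\to0$. Note that $r_*\to0$ and $r_*^{-4\e}\to\mu$.

Put $W=2a^2(b-1)-b^2$. The first two terms of \eqref{F2} add up to at least $2|W'|/\sin^3r$. Since $W(0)=-1$ and $W(r_*)\to0$,
\[
Y:=\int_{r<r_*}|F_A|^2\,dV\ge8\pi^3-o(1)=2\pi e_0-o(1).
\]
By H\"older's inequality, and because $w^{2\alpha}\ge1+|F_A|^2$,
\begin{align*}
\int_{r<r_*}w^{2\alpha}\,dV&\ge Y^\alpha\Vol\{r<r_*\}^{-\e}=(\mu+o(1))\,Y,\\
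\int_{r>r_*}w^{2\alpha}\,dV&\ge\Vol(S^5)-o(1)+\int_{r>r_*}|F_A|^2\,dV .
\end{align*}

\smallskip\noindent\textbf{Step 3.} Conclusion.

Comparing these bounds with \eqref{upper}, we find
\[
Y\to2\pi e_0,\qquad\int_{r<r_*}w^{2\alpha}\,dV\to2\pi\mu e_0,\qquad\int_{r>r_*}(w^{2\alpha}-1)\,dV\to0 .
\]
The energy densities are independent of $s$. So $A_\infty$ is flat, $\Sigma=\{r=0\}$, $\theta\equiv e_0$ and $\Theta\equiv\mu e_0$.

By Gursky, Kelleher and Streets \cite{GKS}, an $SU(2)$ Yang-Mills connection of charge $d$ on $S^4$ is either an instanton, of energy $|d|e_0$, or has energy at least $(|d|+2)e_0$. Hence \eqref{between} forces $\cB^-$ to consist of one bubble, of energy $e_0$. By \eqref{weighted} its weight is $\mu$. The same result shows that no sum of bubble energies lies in $(e_0,2e_0)$.

Finally, a diagonal sequence with $\mu\to\infty$ has $YM(A_i)\to2\pi e_0$ and $YM_{\alpha_i}(A_i)\to\infty$.
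\end{proof}

\section{Appendix: Regularity}

We prove Proposition \ref{exist}. The constants $C$ may now depend on $\alpha$ and $k$. The required smallness of $\e$ depends only on the bound for $Q$ in \eqref{coulomb}, and so is independent of $k$. Put $t=\pi/2-r$ and $\gamma=2-2/\alpha\in(0,1)$.

\smallskip\noindent\textbf{Step 1.} Existence and the equation.

By \eqref{F2} and H\"older's inequality, a bound on the $\alpha$-energy implies
\begin{equation}\label{ends}
\begin{aligned}
|a-1|+|b-1|&\le Cr^\gamma,&|c|&\le Cr^{\gamma-1}&&(r\le\pi/4),\\
|a|+|b|&\le C,&|c-k|&\le Ct&&(t\le\pi/4).
\end{aligned}
\end{equation}
So a minimizing sequence is bounded in $W^{1,2\alpha}_{loc}(0,\pi/2)$, and its weak limit keeps the boundary values. The integrand is smooth and has positive definite Hessian in $(a',b',c')$. Hence the limit is a minimizer, and it is smooth on $(0,\pi/2)$.

The forms \eqref{ansatz} are exactly the $\mathfrak{su}(2)$-valued $1$-forms invariant under the following symmetries:
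\begin{itemize}
\item $(s,q)\mapsto(s+s_0,q_0q)$;
\item $(s,q)\mapsto(s,qe^{\tau\qi})$, combined with conjugation by $e^{\tau\qi}$;
\item $(s,q)\mapsto(-s,q\qj)$, combined with conjugation by $\qj$.
\end{itemize}
Thus $D_A^*(w^{2\e}F_A)$ has the form \eqref{ansatz}. It is orthogonal to all compactly supported forms of this type, so it vanishes for $0<r<\pi/2$.

There is no nonzero invariant $\mathfrak{su}(2)$-valued function. Therefore $D_\omega^*(A-\omega)$ and $D^*_{k\qi ds}(A-k\qi\,ds)$ vanish. This says that $d^*A^0=d^*A^1=0$. So both forms satisfy \eqref{coulomb} for $0<r<\pi/2$.

\smallskip\noindent\textbf{Step 2.} Behaviour at the two ends.

By \eqref{ends}, $|A^0|\le Cr^{\gamma-1}$ near $r=0$. We claim that, for some constant $b_0$,
\begin{equation}\label{lip}
|A^1-b_0\sigma_1\qi|\le Ct\qquad\text{near }t=0 .
\end{equation}
Let $\varrho=w^{2\e}\ge1$, and let a dot denote $d/dt$. Near $t=0$ the Euler-Lagrange equations are
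\begin{gather*}
(\varrho\sin t\cos t\;\dot b)^{\boldsymbol\cdot}=O(\varrho t),\qquad
(\varrho\sin t\cos t\;\dot a)^{\boldsymbol\cdot}=\varrho\big(4c^2\cot t+O(t)\big)a,\\
\Big(\varrho\,\frac{\cos^3t}{\sin t}\,\dot c\Big)^{\boldsymbol\cdot}=8\varrho\,a^2c\cot t .
\end{gather*}
The value of $b$ at $t=0$ is free, so $\varrho\sin t\,\dot b\to0$. By H\"older's inequality, $t|\dot b|\le C\int_0^t\varrho\,\tau\,d\tau\le Ct^{2/\alpha}$. Thus $\dot b$ is bounded.

Next, $Z(t)=\int_0^t\varrho\,(\tau\dot a^2+4a^2/\tau)\,d\tau$ is finite, because the $\alpha$-energy is finite and $c\to k\ge1$. It satisfies $\varrho|a\dot a|\le\dot Z/4$. Multiply the equation for $a$ by $a$ and integrate. The boundary term at zero vanishes along a sequence, since $\liminf_{t\to0}t\dot Z=0$. For small $t$ we get $Z/2\le t\dot Z/4$, and so $Z\le Ct^2$. Finiteness of $Z$ gives $\liminf_{t\to0}|a|=0$, whence $a^2\le Z\le Ct^2$.

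The right side of the equation for $c$ is integrable. So $|\dot c|\le Ct$ and $|c-k|\le Ct^2$. This proves \eqref{lip}.

\smallskip\noindent\textbf{Step 3.} Second derivatives.

Apply the interior $L^2$ estimate for \eqref{coulomb} on balls whose radius is half the distance to $\{r=0\}$ or to $\{t=0\}$. The term $\e Q\#\nabla^2A$ is absorbed. After scaling, the other coefficients are bounded by Step 2. We apply the estimate to $A^0$ and to $A^1-b_0\sigma_1\qi$, noting that $\sigma_1$ is smooth near $t=0$.

For $j=1,2$, the root mean squares of $\nabla^jA^0$ and $\nabla^jA^1$ on the half balls are then $O(r^{\gamma-1-j})$ and $O(t^{1-j})$. The sets $\{r=0\}$ and $\{t=0\}$ have codimensions $4$ and $2$, so they are removable for Sobolev functions. Hence, across these sets, $A^0\in W^{2,p}$ for some $p>4/3$ and $A^1\in W^{2,3/2}$.

\smallskip\noindent\textbf{Step 4.} Smoothness.

Extend $Q$ by zero. For small $\e$, the operator $\nabla^*\nabla+1-\e Q\#\nabla^2$ is invertible from $W^{2,p}(S^5)$ to $L^p(S^5)$ for all $p\in[4/3,6]$. Using cut-off functions, we deduce the following for $p$ in this range: a $W^{2,4/3}_{loc}$ solution of \eqref{coulomb} whose right side is in $L^p_{loc}$ belongs to $W^{2,p}_{loc}$.

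The form $A^0$ is independent of $s$, so the four-dimensional Sobolev inequalities apply to it. Suppose that $A^0\in W^{2,p}$ with $1/p=3/4-\delta$ and $0<\delta<1/4$. Then the right side of \eqref{coulomb} lies in $L^{\tilde p}$ with $1/\tilde p=3/4-2\delta$. After finitely many steps we reach $p>2$, so $A^0$ is bounded. The form $A^1$ is bounded by \eqref{lip}.

For a bounded solution, the right side of \eqref{coulomb} is $O(1+|\nabla A|)$. Further iteration gives $A^0,A^1\in W^{2,6}_{loc}\subset C^{1,1/6}_{loc}$. The coefficients of \eqref{coulomb} are now H\"older continuous, and Schauder theory shows that $A^0$ and $A^1$ are smooth. By continuity, \eqref{EL} holds on all of $S^5$. \qed

\end{document}
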